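# A short proof of the structure theorem for locally chordal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrishami and Knappe proved that a locally finite graph is $r$-locally chordal if and only if it has an $r$-acyclic graph-decomposition into cliques, and gave three further equivalent conditions. We give a short, self-contained proof of their whole theorem, including its canonical and maximal-clique refinements. The decomposition comes from one rule: working from larger cliques to smaller ones, join each clique to one node in each component of the graph already built above it. The proof uses no coverings and no existence theorem for tree-decompositions. It also extends the equivalence to all graphs without an infinite clique.

## 1. The theorem

Graphs are simple and may be infinite. Connected graphs are nonempty, and a vertex set is *connected* if it induces a connected graph. We write $S+x$ for $S\cup\{x\}$. A *hole* is an induced cycle of length at least four, and a graph is *chordal* if it has no hole.

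Fix an integer $r\ge 3$. The following definitions are those of [1].

**Balls.** The ball $B_{r/2}(v)$ in a graph $G$ consists of the vertices at distance at most $r/2$ from $v$ and the edges $xy$ with $d(v,x)+d(v,y)<r$. The graph $G$ is *$r$-locally chordal* if all these balls are chordal.

**Decompositions.** A *graph-decomposition*, or briefly *decomposition*, of $G$ over a graph $H$ assigns to each vertex $v$ of $G$ a connected subgraph $H_v$ of $H$, its *co-part*, so that adjacent vertices have intersecting co-parts. The *bag* at a node $h$ of $H$ is $V_h=\{v: h\in H_v\}$. Put $H_X=\bigcup_{x\in X}H_x$, and note that $H_X$ is connected if $X$ is. The decomposition is

- *$r$-acyclic* if $H_X$ is a forest whenever $|X|\le r$;
- *into cliques* if every bag is a clique;
- *into maximal cliques* if $h\mapsto V_h$ is a bijection onto the set of maximal cliques of $G$;
- *canonical* if $\operatorname{Aut}(G)$ acts on $H$ so that $\gamma H_v=H_{\gamma v}$ for all $\gamma$ and $v$.

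A decomposition is into cliques exactly when $G$ is the intersection graph of the co-parts. The map $v\mapsto H_v$ is then also called a *region representation*. An *$r$-acyclic region intersection graph* is a graph with an $r$-acyclic region representation.

**Local tree-decompositions.** A decomposition *$r$-locally induces tree-decompositions* if the following holds for every vertex $v$. With $A=\{u:d(v,u)<r/2\}$, the graph $H_A$ is a tree, and $u\mapsto H_u\cap H_A$ is a decomposition of $B_{r/2}(v)$ over this tree.

**Local separations.** For $X\subseteq V(G)$, let $\partial X$ be the set of edges with exactly one end in $X$. An *$X$-walk* has its ends, but no inner vertex, in $X$. It is *$r$-local* if it is a single edge or is contained in a cycle of length at most $r$. A triple $\{E_0,X,E_1\}$ is an *$r$-local separation* if $\partial X$ is the disjoint union of $E_0$ and $E_1$, and no $r$-local $X$-walk uses both an edge of $E_0$ and an edge of $E_1$.

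For an edge $f=h_0h_1$ of $H$, put $V_f=V_{h_0}\cap V_{h_1}$ and
$$E_i=\{vw\in\partial V_f:\ v\in V_f,\ \text{and } H_w \text{ meets the component of } H_v-f \text{ containing } h_i\}.$$
A decomposition *induces $r$-local separations* if every $H_v$ is a tree, $H_u\cap H_v$ is connected for every edge $uv$ of $G$, and $\{E_0,V_f,E_1\}$ is an $r$-local separation for every edge $f$ of $H$.

> **Theorem.** Let $r\ge3$, and let $G$ be a graph with no infinite clique. The following are equivalent.
>
> (i) $G$ is $r$-locally chordal.
>
> (ii) $G$ is an $r$-acyclic region intersection graph.
>
> (iii) $G$ has an $r$-acyclic decomposition into cliques.
>
> (iv) $G$ has a decomposition into cliques that $r$-locally induces tree-decompositions.
>
> (v) $G$ has a decomposition into cliques that induces $r$-local separations.
>
> If they hold, a single decomposition witnesses (ii)–(v). It can be chosen to be into maximal cliques. If $G$ is locally finite, it can instead be chosen to be canonical.

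### Previous work

Finite chordal graphs are the intersection graphs of subtrees of a tree (Gavril [5]). Halin [7] extended this to graphs with no infinite clique, and Pitz, Real and Schaut [12] recently gave a short proof of a strengthening. Gavril [6] proved an equivalent form of (i)⇔(ii) for finite graphs and $r=3$.

For locally finite graphs the Theorem is due to Abrishami and Knappe. It is Theorem 1 of [1], together with the refinements proved there. They give two proofs that the decomposition exists, and we know of no others.

- The first passes to the $3$-local cover of $G$, which is chordal by a theorem of Abrishami, Knappe and Kobler [2]. It takes invariant tree-decompositions of the cover from Jacobs and Knappe [10], and folds them back to $G$ using [3, 4].
- The second treats finite graphs and does not give a canonical decomposition. It runs Kruskal's algorithm in every closed neighbourhood, uses the characterization of clique trees as maximum-weight spanning trees, and shows that the runs agree.

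Both first produce a $3$-acyclic decomposition. A separate argument, using the Helly property and Dirac's theorem on minimal separators, upgrades this to $r$-acyclicity. The converse uses the forbidden-subgraph characterization in [2].

### What is new

Our contribution is the proof. One construction and one short induction (Lemma 4) replace all the steps just listed, for all $r$ at once and for finite and infinite graphs alike. The two refinements come from two ways of making the free choices in the construction. As a by-product, local finiteness is needed only for canonicity. Beyond textbook facts about trees, we use no outside result.

The construction has antecedents for chordal graphs. Ho and Lee [8] and Hofer-Temmel and Lehner [9] assemble clique trees from independent choices at clique intersections, the latter by induction over the lattice of these intersections. Separators appear as extra nodes in Almond trees (see [11]). Here we take all nonempty cliques as nodes and assume only that neighbourhoods are chordal. Ideas borrowed in Section 4 are credited there.

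## 2. Three elementary facts

These facts are folklore. We include their proofs.

**Lemma 1.** *Let $G[X]$ be the intersection graph of a family $(T_x)_{x\in X}$ of subtrees of some graph, and write $T_Y=\bigcup_{y\in Y}T_y$. Suppose that $T_X$ contains a cycle. Then there are a connected set $Y\subseteq X$, a vertex $x\in X\setminus Y$, and a nontrivial path in $T_x$ that has both ends but no edge in $T_Y$. In particular, $T_x\cap T_Y$ has at least two components.*

*Proof.* We may assume that $X$ is minimal such that $T_X$ contains a cycle $C$. Then $X$ is finite and connected, and $|X|\ge2$. Choose $x\in X$ so that $Y=X\setminus\{x\}$ is connected. The cycle $C$ has an edge outside $T_Y$ by minimality, and an edge in $T_Y$ because $T_x$ is a tree. So a maximal nontrivial subpath of $C$ with no edge in $T_Y$ is as required. It is the only path between its ends in $T_x$, which gives the last assertion. ∎

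**Lemma 2.** *In a chordal graph, let $Y$ be a connected set and let $x\notin Y$ have a neighbour in $Y$. Then $N(x)\cap Y$ is connected.*

*Proof.* Otherwise take a shortest path within $Y$ that joins two different components of $N(x)\cap Y$. It is induced, has length at least two, and has no inner vertex in $N(x)$. Together with $x$ it forms a hole. ∎

**Lemma 3.** *The intersection graph of a family of subtrees $T_x$ of a tree is chordal.*

*Proof.* Suppose that $xy_1\dots y_kx$ is a hole. The subtrees $T_x$ and $T_{y_1}\cup\dots\cup T_{y_k}$ intersect in the disjoint union of the nonempty graphs $T_x\cap T_{y_1}$ and $T_x\cap T_{y_k}$. But a nonempty intersection of two subtrees of a tree is connected. ∎

## 3. The construction

Let $G$ have no infinite clique. Then there is no infinite strictly increasing chain of cliques, so we may use recursion and induction from larger cliques to smaller ones. We define a graph $H$ whose nodes are the nonempty cliques of $G$.

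> **Rule.** Once all cliques properly containing $S$ have been treated, let $H^{>S}$ be the graph induced on them. Join $S$ to exactly one node in each component of $H^{>S}$.

The choices are arbitrary for now. Every edge joins two nested cliques and is added when its smaller end is treated. In particular, $H^{>S}$ does not change after $S$ is treated.

Let $H^S$ be the subgraph of $H$ induced on all cliques containing $S$, including $S$ itself. Let $L(S)$ be the set of vertices outside $S$ that are adjacent to every vertex of $S$, so that $L(\emptyset)=V(G)$. Three properties are immediate.

**(a)** For $S\neq\emptyset$, the graph $H^S$ is connected, and it is a tree if $H^{>S}$ is a forest.

**(b)** For $S\ne\emptyset$, we have $H^{>S}=\bigcup_{x\in L(S)}H^{S+x}$. This holds for edges as well as nodes, since an edge lies in $H^{S+x}$ whenever its smaller end does.

**(c)** For any clique $S$ and distinct $x,y\in L(S)$, the graph $H^{S+x}\cap H^{S+y}$ equals $H^{S+x+y}$ if $xy\in E(G)$, and is empty otherwise.

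**Lemma 4.** *Suppose that $G[N(v)]$ is chordal for every vertex $v$. Let $S$ be a clique, possibly empty, and let $X\subseteq L(S)$ induce a chordal graph. Then $\bigcup_{x\in X}H^{S+x}$ is a forest.*

*Proof.* Take a counterexample with $S$ maximal. For $x\in X$, the set $L(S+x)\subseteq N(x)$ induces a chordal graph. Hence $H^{>S+x}$ is a forest, by (b) and the maximality of $S$. By (a), $T_x:=H^{S+x}$ is a tree.

By (c), the intersection graph of these trees is $G[X]$. Lemma 1 therefore gives a connected set $Y\subseteq X$ and a vertex $x\in X\setminus Y$ such that
$$T_x\cap T_Y=\bigcup_{z\in N(x)\cap Y}H^{S+x+z}$$
has at least two components. However, each term of this union is connected by (a). The terms for adjacent $z,z'$ share the node $S+x+z+z'$, and the index set is connected by Lemma 2 applied in $G[X]$. So the union is connected, a contradiction. ∎

### Proof of (i)⇒(iii)

Let $G$ be $r$-locally chordal, and put $H_v=H^{\{v\}}$. By (a) and (c) this is a decomposition of $G$. The bag at the node $S$ is the clique $S$ itself.

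Since $r\ge3$, the graph $G[N(v)]$ is an induced subgraph of $B_{r/2}(v)$, so it is chordal. Every cycle of length at most $r$ is contained in the ball around any of its vertices, so $G$ has no hole of length at most $r$. Thus $G[X]$ is chordal whenever $|X|\le r$. Lemma 4 with $S=\emptyset$ now says that $H_X$ is a forest. ∎

### The two refinements

We continue to assume (i).

**A canonical decomposition.** Let $G$ be locally finite. Whatever choices are made, each $H^{>S}$ is finite, and it is a forest by (b) and Lemma 4. The centre of a finite tree consists of one node or two adjacent nodes, and adjacent nodes of $H$ are nested cliques. In the Rule, always choose the centre of the component, taking the larger clique if there are two.

Let $\gamma\in\operatorname{Aut}(G)$. We claim that $\gamma$ maps the edges added at $S$ onto the edges added at $\gamma S$. If this holds for all cliques properly containing $S$, then $\gamma$ gives an isomorphism $H^{>S}\to H^{>\gamma S}$ that preserves inclusion. It therefore maps chosen nodes to chosen nodes, and the claim follows by induction. Thus $\operatorname{Aut}(G)$ acts on $H$, and $\gamma H_v=H_{\gamma v}$.

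**A decomposition into maximal cliques.** Every component of $H^{>S}$ contains a maximal clique, because with any node $R$ it contains the connected graph $H^R$. In the Rule, always choose a maximal clique. For each non-maximal $S$, mark one of the edges added at $S$. The marked edges form disjoint stars centred at maximal cliques. Contract each star to its centre, and let $H'_v$ be the image of $H_v$ in the resulting simple graph $H'$.

If a non-maximal clique $S$ is a node of $H_v$, then its marked edge also lies in $H_v$. Hence the nodes of the connected graph $H'_v$ are exactly the maximal cliques containing $v$. For the same reason, $H'_X$ is obtained from $H_X$ by contracting edges, so it is a forest whenever $H_X$ is. Thus $v\mapsto H'_v$ is an $r$-acyclic decomposition into maximal cliques.

## 4. The remaining implications

Statements (ii) and (iii) are the same by definition. We prove (iii)⇒(iv)⇒(i) and (iii)⇔(v).

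For the first two implications, fix a vertex $v$. Write $B=B_{r/2}(v)$, $d(x)=d(v,x)$ and $A=\{x:d(x)<r/2\}$. For each $x\in V(B)$, let $P_x$ be the vertex set of a shortest $v$–$x$ path, so that $P_x\subseteq A+x$. For every $u\in V(B)$,
$$d(x)+d(y)<r\qquad\text{for all distinct }x,y\in A+u. \tag{$*$}$$

### Proof of (iii)⇒(iv)

Take any $r$-acyclic decomposition, and let $u\in V(B)$. We show that $H_{A+u}$ is a tree, by applying an observation of Gavril [6, Lemma 1] to shortest paths.

The graph $H_{A+u}$ is the union of the trees $T_x=H_{P_x}$ for $x\in A+u$. All of them contain a fixed node $o$ of $H_v$. By $(*)$ we have $|P_x\cup P_y|\le r$, so any two of them have acyclic union. Hence, for each node $h$ of $H_{A+u}$, all the trees $T_x$ containing $h$ contain the same $o$–$h$ path $Q_h$.

Every edge of $H_{A+u}$ lies in some $T_x$, so it is the last edge of $Q_h$, where $h$ is its end with the longer path. If there were a cycle, choose $h$ on it with $Q_h$ longest. Both cycle edges at $h$ would be the last edge of $Q_h$, which is impossible. So $H_{A+u}$ is a tree.

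Taking $u=v$ shows that $H_A$ is a tree. Any $u\in V(B)$ lies in $A$ or has a neighbour in $A$. So $H_u$ and $H_A$ are intersecting subtrees of $H_{A+u}$, and $H_u\cap H_A$ is connected. Finally, every edge of $B$ has an end in $A$, so the co-parts of its ends meet within $H_A$. ∎

### Proof of (iv)⇒(i)

For $u\in V(B)$, we have $B[A+u]=G[A+u]$ by $(*)$. Since the bags are cliques of $G$, this is the intersection graph of the subtrees $H_x\cap H_A$ of $H_A$, for $x\in A+u$. By Lemma 3 it is chordal.

A hole in $B$ must therefore contain a vertex $u\notin A$, that is, one with $d(u)=r/2$. The two neighbours $x,y$ of $u$ on the hole satisfy $d(x)=d(y)=r/2-1$. They are thus the only neighbours of $u$ in the connected set $P_x\cup P_y\subseteq A$. By Lemma 2, applied in $B[A+u]$, they are adjacent in $B$ (compare [2, Lemma 2.4]). So the hole has a chord, a contradiction. ∎

The last two proofs are streamlined versions of the corresponding arguments in [1].

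### Proof of (iii)⇒(v)

Take any $r$-acyclic decomposition, and delete from $H$ all nodes and edges that lie in no co-part. Each $H_v$ is a tree. For $uv\in E(G)$, the graph $H_u\cup H_v$ is a tree, so $H_u\cap H_v$ is connected. Moreover, each $H_v$ is an induced subgraph of $H$: any further edge between two of its nodes would lie in some $H_u$ and close a cycle in $H_u\cup H_v$.

Fix an edge $f=h_0h_1$ of $H$. Then $v\in V_f$ if and only if $f\in H_v$. Since adjacent vertices have intersecting co-parts, $E_0\cup E_1=\partial V_f$.

Let $W$ be a $V_f$-walk whose vertex set $U$ has size at most $r$ and whose set $I$ of inner vertices is nonempty. Then $H_U$ is a tree containing $f$. The graph $H_I$ is connected and does not contain $f$, so it lies in one of the two components of $H_U-f$. If $W$ uses an edge of $E_i$, then by the definition of $E_i$ this is the component containing $h_i$. So $W$ meets at most one of $E_0$ and $E_1$.

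Applied to the walks $vwv$, this shows that $E_0\cap E_1=\emptyset$. It also applies to every $r$-local $V_f$-walk that uses an edge of $\partial V_f$. Hence $\{E_0,V_f,E_1\}$ is an $r$-local separation. ∎

### Proof of (v)⇒(iii)

Take a decomposition as in (v), and suppose that $H_X$ contains a cycle, where $|X|\le r$. The co-parts are trees. So Lemma 1 gives a connected set $Y\subseteq X$, a vertex $x\in X\setminus Y$, and a nontrivial path $P\subseteq H_x$ with both ends but no edge in $H_Y$.

Let $f=h_0h_1$ be an edge of $P$. Then $x\in V_f$. No $y\in Y$ lies in $V_f$. Otherwise $y$ would be adjacent to $x$, and $H_x\cap H_y$ would be a subtree of $H_x$ containing $h_0$ and $h_1$, and hence $f$.

For $i=0,1$, choose $y_i\in Y$ whose co-part contains the end of $P$ on the side of $h_i$. Then $xy_i\in E_i$. Since $E_0$ and $E_1$ are disjoint, $y_0\ne y_1$. A $y_0$–$y_1$ path within $Y$, together with $x$, forms a cycle of length at most $r$ that meets $V_f$ only in $x$. Going once around this cycle from $x$ gives an $r$-local $V_f$-walk that meets both $E_0$ and $E_1$, a contradiction. ∎

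The proofs of (iii)⇒(iv) and (iii)⇒(v) leave the decompositions of Section 3 unchanged, since every node and edge in those lies in a co-part. Each of them therefore witnesses all of (ii)–(v). This completes the proof of the Theorem.

## 5. Remarks

1. If $G$ is connected and chordal with no infinite clique, Lemma 4 with $S=\emptyset$ and $X=V(G)$ shows that $H$ is a tree. The two refinements then give Halin's theorem [7] and, for locally finite $G$, the existence of a canonical tree-decomposition into cliques [10]. The latter is an input to the proof in [1].

2. The two refinements cannot be combined. For $K_{1,3}$, the co-part of the central vertex would have to be a three-node tree invariant under all permutations of its nodes.
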